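\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\ve}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[stat]{Definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The infinite-noise limit of nonlinear fractional stochastic heat equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $\partial_tu=\sL u+\lambda\sigma(u)\dot W$ on an interval or on the line. Here $\dot W$ is space-time white noise and $\sL$ generates a symmetric $\alpha$-stable process, $1<\alpha\le2$, killed when it leaves the domain. For every Lipschitz $\sigma$ with $\sigma(0)=0$, we prove that the solution converges in law as $\lambda\to\infty$. The limit depends on $\sigma$ only through its zero set $Z$. It is the smallest $Z$-valued martingale solution of the heat equation in the directionally convex order. For the Laplacian on the line we describe it, for every $Z$, through Brownian interfaces that annihilate or push one another. We deduce a necessary and sufficient condition for noise excitation, and we find the large-scale limit of the equation at a fixed noise level.

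\vskip .2cm\noindent{\it Keywords:} Stochastic heat equation, large noise, universality, Brownian interfaces.

\noindent{\it AMS subject classification:} Primary: 60H15; Secondary: 60K35, 60E15.
\end{abstract}

\section{Introduction and main results.}

A basic example for this paper is the Dirichlet problem
\[
\partial_tu_t(x)=\tfrac12\partial_{xx}u_t(x)+\lambda\sigma(u_t(x))\dot W(t,x)\quad\text{on }(0,1),\qquad u_t(0)=u_t(1)=0,
\]
where $\dot W$ is space-time white noise. Khoshnevisan and Kim \cite{KK1,KK2} asked how such an equation responds to a large noise level $\lambda$. They measured the response by the energy
\[
\sE_t(\lambda):=\Big(\int\E|u_t(x)|^2\,\d x\Big)^{1/2}.
\]
When $|\sigma(z)|$ is comparable with $|z|$, Foondun and Joseph \cite{FJ} proved that $\log\log\sE_t(\lambda)/\log\lambda\to4$. Foondun, Tian and Liu \cite{FTL} found the index $2\alpha/(\alpha-1)$ for the fractional Laplacian. These results concern moments, which are carried by rare events (compare \cite{KKMS}). Our aim is to find the limit of the solution itself, with no lower bound on $|\sigma|$.

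Fix $\alpha\in(1,2]$ and $D:=(-R,R)$ with $0<R\le\infty$. Let $X$ be the L\'evy process with $\E e^{i\xi X_t}=e^{-t|\xi|^\alpha/2}$. We write $\sL$, $P^D_t$ and $p_D$ for the generator, semigroup and transition density of $X$ killed on leaving $D$. The equation is
\begin{equation}\label{she}
\partial_tu_t(x)=\sL u_t(x)+\lambda\sigma(u_t(x))\dot W(t,x)\quad\text{in }D,\qquad u_t=0\quad\text{outside }D.
\end{equation}
Throughout, $\sigma:\R\to\R$ is Lipschitz with $\sigma(0)=0$, and $u_0$ is bounded, measurable and nonnegative. It is nonrandom except in Theorem \ref{long}. We work with the unique mild solution in the sense of Walsh \cite{Walsh}. Set
\[
Z:=\{z\ge0:\sigma(z)=0\},\qquad z^*:=\sup Z\in[0,\infty].
\]
Every closed subset of $[0,\infty)$ that contains $0$ occurs as $Z$.

\begin{definition}
A {\it martingale solution} with bounded initial function $v$ is a predictable random field $V$ such that, for each $t>0$ and $x\in D$, almost surely
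\begin{equation}\label{mild}
V_t(x)=P^D_tv(x)+\int_0^t\!\!\int_Dp_D(t-s,x,y)\,M(\d s\,\d y).
\end{equation}
Here $M$ is a continuous orthogonal martingale measure \cite{Walsh} whose quadratic variation measure $\Lambda$ satisfies, for every $T$,
\[
\sup_{t\le T,\,x\in D}\E\Big[\Lambda([0,t]\times[x-1,x+1])+\int_0^t\!\!\int_Dp_D(t-s,x,y)^2\Lambda(\d s\,\d y)\Big]<\infty.
\]
We call $V$ {\it $Z$-valued} if $V_t(x)\in Z$ almost surely for each $t>0$ and $x\in D$.
\end{definition}

The solution of \eqref{she} is a martingale solution with $M=\lambda\sigma(u)W$ and $\Lambda=\lambda^2\sigma(u)^2\d s\,\d y$.

\begin{definition}
A smooth $g:\R^n\to\R$ is {\it admissible} if its derivatives of order at least two are bounded and $\partial_i\partial_jg\ge0$ for all $i,j$. For random vectors, $\xi\preceq\xi'$ means that $\E g(\xi)\le\E g(\xi')$ for all admissible $g$. For random fields, $V\preceq V'$ means that $(V_{t_i}(x_i))_i\preceq(V'_{t_i}(x_i))_i$ for every finite family of points. This is the {\it directionally convex order} \cite{MS}.
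\end{definition}

Our first theorem gives the limit for every $\sigma$.

\begin{theorem}\label{main}
Among the $Z$-valued martingale solutions with initial function $u_0\wedge z^*$ there is a smallest one $U$ for $\preceq$, and its law is unique. As $\lambda\to\infty$, the finite-dimensional distributions of the solution $(u_t(x))_{t>0,\,x\in D}$ of \eqref{she} converge to those of $U$. In particular, the limit depends on $\sigma$ only through $Z$. The field $U$ is mean-square continuous, and $(U_t)_{t>0}$ is a time-homogeneous Markov process in $L^1_{\rm loc}$.
\end{theorem}

The hypotheses of \cite{FJ,FTL} force $Z=\{0\}$, so there $U=0$ although the mean of $u_t(x)$ does not depend on $\lambda$. This loss of mass is the only way in which the energy can diverge.

\begin{corollary}\label{cor}
Let $R<\infty$ and $t>0$. If $\sigma$ has a zero in $[\|u_0\|_\infty,\infty)$, then $\sE_t(\lambda)$ has a finite limit as $\lambda\to\infty$. Otherwise $\sE_t(\lambda)\to\infty$, and $\E u_t(x)^p\to\infty$ for all $p>1$ and $x\in D$.
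\end{corollary}

We next identify $U$ when $\alpha=2$ and $D=\R$. Fix $K\in Z$. A {\it gap} of $Z$ is a connected component of $[0,K]\setminus Z$. Suppose first that $Z\cap[0,K]$ is finite, and let $v$ be a step function with values in this set. (Step functions always have finitely many jumps.) Splitting each jump into jumps across single gaps, we write
\[
v=v(-\infty)+\sum_{i=1}^Ns_im_i1_{[x_i,\infty)},\qquad x_1\le\dots\le x_N.
\]
Here $m_i$ is the length of the gap crossed, $s_i=\pm1$, and $x_i<x_{i+1}$ when $s_i\ne s_{i+1}$. Let the jumps move according to
\begin{equation}\label{particles}
\d X_i=\d B_i+\frac{\d L_{i-1}-\d L_i}{m_i},\qquad X_i(0)=x_i,\qquad X_1\le\dots\le X_N.
\end{equation}
The $B_i$ are independent standard Brownian motions and $L_0=L_N=0$. Each other $L_i$ is continuous and nondecreasing, and grows only when $X_i=X_{i+1}$. This is normal reflection in a convex cone for the inner product $\sum m_ix_iy_i$, so there is a unique solution \cite{Tanaka}. Neighbouring jumps of opposite sign cross the same gap. When they meet they cancel, and we restart from the resulting step function. We call this evolution of step functions the {\it interface system} of $Z$.

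\begin{theorem}\label{interface}
Let $\alpha=2$, $D=\R$ and $u_0\le K\in Z$. We regard all processes as $L^1_{\rm loc}$-valued.

{\rm(a)} If $Z\cap[0,K]$ is finite and $u_0$ is a $Z$-valued step function, then $U$ has the law of the interface system started from $u_0$.

{\rm(b)} Let $Z$ and $u_0$ be arbitrary. Take finite sets $\{0,K\}\subset Z_1\subset Z_2\subset\cdots$ whose union is a dense subset of $Z\cap[0,K]$ containing the endpoints of all gaps of $Z$. Then the limit $U^n$ associated with $Z_n$ and $u_0$ converges to $U$ in finite-dimensional distributions.
\end{theorem}

For $\sigma(z)=\sin(\pi z)$ all masses are equal. Jumps of the same sign then behave like independent Brownian motions up to relabelling, and we obtain the two-species reaction $A+B\to\emptyset$ (see \cite{BL} for the lattice model). For $\sigma(z)=z\sin(\log z)$ and monotone positive step data the masses form a geometric sequence. We obtain the point-interacting Brownian motions of Sasamoto and Spohn \cite{SS}, which were introduced as a model in the KPZ class. Other zero sets give the asymmetric collisions of \cite{KPS}.

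Minimality is needed in Theorem \ref{main}. If $Z=\{0,1,2\}$, then $2\cdot1_{[B_t,\infty)}$ is a $Z$-valued martingale solution, but the limit splits this jump in two.

The closest earlier results use duality. For the Wright--Fisher coefficient $\sqrt{z(1-z)}$, the infinite-noise limit is the continuum voter or stepping-stone model; see \cite{Tribe,Evans,DEFKZ,HOV}. Infinite-rate limits of mutually catalytic and symbiotic branching are constructed in \cite{KM,BHO}. On lattices, clustering for general coefficients with two zeros is due to Cox and Greven \cite{CG}. A general $\sigma$ has no known dual. To our knowledge, no limit theorem was available when the solution takes values on both sides of a zero. The proofs rest on three ideas.
\begin{itemize}
\item Cox, Fleischmann and Greven \cite{CFG} discovered that linearly interacting diffusions preserve directional convexity, and \cite{JKM} carried their moment comparison to stochastic heat equations. We use this property to compare $u$ with an {\it arbitrary} $Z$-valued martingale solution. This takes the place of duality.
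\item The quadratic variation seen from a space-time point, summed over all scales, is bounded uniformly in $\lambda$. Some scale is therefore quiet, and below that scale the solution is trapped at a zero of $\sigma$.
\item For monotone data, the interface system has the least total quadratic variation that a $Z$-valued solution can have. This forces it to be the minimal solution.
\end{itemize}
The comparison uses that the noise is white in space, and we make no claim for the coloured noise treated in \cite{FTL}.

Section 2 sets up a lattice approximation. Section 3 proves Theorem \ref{main} and Corollary \ref{cor}, and Section 4 proves Theorem \ref{interface}. Section 5 treats large times at a fixed noise level. Constants $c$ may change at each occurrence and may depend on $K$ and on a fixed time horizon $T$.

\section{Preliminaries.}

Let $p_t$ and $P_t$ be the density and semigroup of $X$, and let $\tau$ be the exit time from $D$. The kernel $p_D$ is symmetric, continuous and positive in $D$, and tends to zero at $\partial D$. We also use the standard bounds
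\begin{equation}\label{hk}
\begin{gathered}
p_D(t,x,y)\le p_t(x-y)\le c\Big(t^{-1/\alpha}\wedge\frac t{|x-y|^{1+\alpha}}\Big),\\
\|p_t(\cdot-y)-p_t(\cdot-y')\|_{L^1}\le ct^{-1/\alpha}|y-y'|.
\end{gathered}
\end{equation}
Fix $\gamma\in(1,\alpha)$, and put $\varpi(x):=(1+|x|)^{-\gamma}$ and $\|v\|:=\int_D|v|\varpi$.

\begin{remark}
If $g$ is smooth with compact support, then $\pm g(a)+c_g(\sum a_i)^2$ is admissible, where $c_g:=\max_{i,j}\|\partial_i\partial_jg\|_\infty$. So $\xi\preceq\xi'$ implies
\begin{equation}\label{rigid}
|\E g(\xi)-\E g(\xi')|\le c_g\Big[\E\Big(\sum\xi_i'\Big)^2-\E\Big(\sum\xi_i\Big)^2\Big].
\end{equation}
In particular, $\xi\preceq\xi'\preceq\xi$ implies equality in law.
\end{remark}

For $\delta\in(0,1)$ let $C_i:=[i\delta,(i+1)\delta)$. Let $S$ be the continuous-time random walk on $\delta\mathbf Z$ with characteristic exponent $\psi_\delta(\xi):=\frac12|\frac2\delta\sin\frac{\delta\xi}2|^\alpha$. It is simple random walk, subordinated if $\alpha<2$. We identify $i\delta$ with $C_i$, and kill the walk when it leaves the finite set of cells contained in $D\cap(-1/\delta,1/\delta)$. Let $Q$ be the generator matrix of the killed walk. Put $q(t,x,y):=\delta^{-1}(e^{tQ})_{ij}$ for $x\in C_i$, $y\in C_j$, and $q:=0$ off these cells.

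\begin{lemma}\label{kernel}
For $t\le T$ we have $q(t,x,y)\le ct^{-1/\alpha}$ and $\int q(t,x,y)\varpi(x)\d x\le c\varpi(y)$, uniformly in $\delta$. The same holds for $p_D$. For $t>0$ and $y\in D$, $q(t,\cdot,y)\to p_D(t,\cdot,y)$ in $L^1$ and $L^2$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\bar q\ge q$ be the kernel of the walk without killing. Since $\psi_\delta(\xi)\ge c|\xi|^\alpha$ for $|\xi|\le\pi/\delta$, Fourier inversion gives $\bar q\le ct^{-1/\alpha}$, and $\bar q(t,x,y)\to p_t(x-y)$ uniformly in $x,y$. Next,
\[
\E|S_t|^\gamma=c_\gamma\int_\R(1-e^{-t\psi_\delta(\xi)})|\xi|^{-1-\gamma}\d\xi\le\E|X_t|^\gamma<\infty .
\]
Together with $\varpi(x)\le\varpi(y)(1+|x-y|)^\gamma$, this gives the weighted bounds.

The walks converge to $X$ in the Skorokhod topology. The exit time is almost surely a continuous functional at $X$, and its law has no atoms. Hence $q(t,y,x)\d x\to p_D(t,y,x)\d x$ weakly. For $0<\eta<t$, Scheff\'e's lemma then gives
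\[
\int q(t-\eta,y,w)\bar q(\eta,w,\cdot)\d w\longrightarrow\int p_D(t-\eta,y,w)p_\eta(w-\cdot)\d w\quad\text{in }L^1.
\]
The two sides dominate $q(t,y,\cdot)$ and $p_D(t,y,\cdot)$ respectively. In each case the excess mass is the probability of being killed during $(t-\eta,t]$. Letting $\delta\to0$ and then $\eta\to0$ proves convergence in $L^1$. The uniform bound gives convergence in $L^2$.
\end{proof}

The next lemma adapts the usual lattice approximation \cite{Gyongy,JKM} to a general martingale measure.

\begin{lemma}\label{lattice}
Let $V$ be a martingale solution as in \eqref{mild}. Let $W$ be a white noise for the same filtration, and let $\rho$ be Lipschitz. Let $Y$ solve
\begin{equation}\label{Y}
\d Y_i=(QY)_i\d t+\frac1\delta M(\d t\times C_i)+\frac1\delta\int_{C_i}[\rho(Y_i(t))-\rho(V_t(y))]W(\d t\,\d y)
\end{equation}
with $Y_i(0)=\delta^{-1}\int_{C_i}v$. Put $Y_t:=\sum_iY_i(t)1_{C_i}$. Then, as $\delta\to0$,
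\[
\int_0^T\!\!\int_D\E|Y_t(x)-V_t(x)|^2\varpi(x)\,\d x\,\d t\to0.
\]
\end{lemma}

\begin{proof}
Let $e(t)$ be this integral with $t$ in place of $T$. Write \eqref{Y} in mild form with the kernel $q$, and subtract \eqref{mild}. Lemma \ref{kernel} gives $\int q(r,x,y)^2\varpi(x)\d x\le cr^{-1/\alpha}\varpi(y)$. Hence
\[
e(t)\le3a_\delta+3\E\int_0^T\!\!\int_Db_\delta(y)\Lambda(\d s\,\d y)+c\int_0^t(t-s)^{-1/\alpha}e(s)\d s,
\]
where
\begin{align*}
a_\delta&:=\|v\|_\infty^2\int_0^T\!\!\int_D\|(q-p_D)(r,x,\cdot)\|_{L^1}^2\varpi(x)\d x\,\d r,\\
b_\delta(y)&:=\int_0^T\!\!\int_D(q-p_D)(r,x,y)^2\varpi(x)\d x\,\d r\le c\varpi(y).
\end{align*}
By Lemma \ref{kernel} and dominated convergence, the first two terms tend to zero. The singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} bounds $e(T)$ by a constant times their sum.
\end{proof}

If $V$ solves \eqref{she} with $\rho$ in place of $\lambda\sigma$ and with the noise $W$, then \eqref{Y} becomes
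\begin{equation}\label{auto}
\d Y_i=(QY)_i\d t+\delta^{-1/2}\rho(Y_i)\d B_i,
\end{equation}
with independent Brownian motions $B_i$.

\begin{lemma}\label{L1}
Let $u,u'$ solve \eqref{she} with initial functions $v,v'$.

{\rm(a)} If they have the same noise, then $\E(u_t(x)-u'_t(x))^+\le P^D_t(v-v')^+(x)$.

{\rm(b)} For $z\in Z$ we have $\E(u_t(x)-z)^+\le P^D_t(v-z)^+(x)$ and
\[
\E|u_t(x)-z|\le P^D_t|v-z|(x)+z\PP_x(\tau\le t).
\]

{\rm(c)} Let $\alpha=2$, $D=\R$ and $0\le v,v'\le K\in Z$. Suppose that the two noises are white noises for one filtration. If the noises agree on $(x-r,x+r)$, and so do $v$ and $v'$, then $\E|u_t(x)-u'_t(x)|\le2Ke^{-r^2/(2t)}$.
\end{lemma}

\begin{proof}
We use \eqref{auto} with $\rho=\lambda\sigma$. If $Y_i$ and $Y'_i$ have the same Brownian motion, then $Y_i-Y'_i$ has no local time at zero, because $\rho$ is Lipschitz. The off-diagonal entries of $Q$ are nonnegative, so Tanaka's formula shows that $e_i:=\E(Y_i-Y_i')^+$ satisfies $\dot e_i\le(Qe)_i$. This gives the lattice version of (a). Since $\rho(z)=0$ and $Q1\le0$, the same argument applies to $(Y_i-z)^+$. In (c) it applies in the cells inside the interval, while $|Y_i-Y_i'|\le K$ everywhere. So $\E|Y_i-Y'_i|$ is at most $K$ times the probability that the walk has left these cells.

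By Lemma \ref{lattice} the inequalities pass to the limit for almost every $(t,x)$, and then for all $(t,x)$ by continuity. The second bound in (b) follows from $|a|=2a^+-a$ and $\E u_t=P^D_tv$.
\end{proof}

In particular $u\ge0$, and $u\le K$ whenever $u_0\le K\in Z$. On $D=\R$ every constant in $Z$ is a solution, so zeros are also barriers from below.

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Unless stated otherwise, $0\le u_0\le K\in Z$ in this section. We begin with the comparison.

\begin{proposition}\label{compare}
If $V$ is a $Z$-valued martingale solution with initial function $u_0$, then $u\preceq V$ for every $\lambda$.
\end{proposition}

\begin{proof}
We can approximate $\lambda\sigma$ uniformly on $[0,K]$ by functions in $C_c^\infty((0,K)\setminus Z)$. The corresponding solutions converge in mean square, by Gronwall's inequality. So we may assume that $\rho:=\lambda\sigma$ is smooth, has compact support and vanishes on $Z$.

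Enlarge the probability space of $V$ by an independent white noise, and let $Y'$ solve \eqref{Y}. Since $\rho(V)=0$,
\[
\d Y'_i=(QY')_i\d t+\delta^{-1/2}\rho(Y'_i)\d B_i+\delta^{-1}M(\d t\times C_i).
\]
Let $Y$ solve \eqref{auto}. By Lemma \ref{lattice}, $Y\to u$ and $Y'\to V$.

Take nonnegative $\varphi_1,\dots,\varphi_n\in C_c((0,T)\times D)$ and an admissible $g$. Append to $Y$ the $n$ coordinates $\int_0^t\!\int\varphi_k(s,x)Y_s(x)\d x\,\d s$, and do the same for $Y'$. The extended system $Y$ has a linear drift $\beta(t)y$ with $\beta_{kl}\ge0$ for $k\ne l$. Its generator is
\[
\mathcal A_t=\sum_{k,l}\beta_{kl}(t)y_l\partial_k+\sum_ka_k(y_k)\partial_k^2,
\]
where $a_k=\rho^2/(2\delta)$ for the old coordinates and $a_k=0$ for the new ones.

Let $F(t,y)$ be the expectation of $g$, evaluated at the new coordinates at time $T$, given $Y(t)=y$. Then $F$ grows at most quadratically, is smooth in $y$ with polynomially bounded derivatives, and solves $(\partial_t+\mathcal A_t)F=0$. Differentiating twice, we find that $F_{ij}:=\partial_i\partial_jF$ satisfies
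\[
(\partial_t+\mathcal A_t+a_i'\partial_i+a_j'\partial_j)F_{ij}+1_{i=j}a_i''F_{ij}+\sum_k(\beta_{ki}F_{kj}+\beta_{kj}F_{ik})=0,
\]
with $F_{ij}(T,\cdot)\ge0$. Different components are coupled only through zero-order terms with nonnegative coefficients. The maximum principle, applied to $F_{ij}+\eta e^{C(T-t)}(1+|y|^2)^m$ with $m$ and $C$ large and $\eta\downarrow0$, gives $F_{ij}\ge0$.

Because $M$ is orthogonal, It\^o's formula shows that $F(t,Y'(t))$ has drift
\[
\frac1{2\delta^2}\sum_iF_{ii}(t,Y'(t))\,\Lambda(\d t\times C_i)\ge0 .
\]
Since $\E\sup_{t\le T}|Y'(t)|^2<\infty$, it is a submartingale. Thus $\E F(T,Y'(T))\ge\E F(T,Y(T))$. Letting $\delta\to0$ gives
\[
\Big(\iint\varphi_ku\Big)_k\preceq\Big(\iint\varphi_kV\Big)_k.
\]
Both fields have bounded second moments, so this extends to nonnegative integrable $\varphi_k$. By the stochastic Fubini theorem,
\[
V_t(x)=\lim_{\ve\to0}\frac1\ve\int_\ve^{2\ve}P^D_hV_{t-h}(x)\,\d h\quad\text{in mean square},
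\]
and likewise for $u$. This gives the order for point values.
\end{proof}

From now on, constants do not depend on $\lambda$. In the next two statements $M$ and $\Lambda$ are those of $u$.

\begin{lemma}\label{energy}
Fix $t>0$ and $x\in\R$, and put $m_r:=\int_0^r\!\int_Dp_{t-s}(x-y)M(\d s\,\d y)$ for $r<t$. For every bounded $u_0\ge0$ we have $m_r\ge-\|u_0\|_\infty$. If $u_0\le K\in Z$, then
\begin{equation}\label{en1}
\E\Big[\int_r^t\!\!\int_Dp_{t-s}(x-y)^2\Lambda(\d s\,\d y)\Bigm|\sF_r\Big]\le K^2,
\end{equation}
and, for all $r\ge0$ and $h>0$,
\begin{equation}\label{en2}
\E\big[\Lambda([r,r+h]\times[x,x+h^{1/\alpha}])\bigm|\sF_r\big]\le ch^{2/\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Put $G_r:=P_{t-r}u_r(x)\ge0$. Since $P^D\le P$ and $u\ge0$, for $r<r'<t$ we have
\[
G_{r'}\le G_r+\int_r^{r'}\!\!\int_D[P^D_{r'-s}p_{t-r'}(x-\cdot)](y)\,M(\d s\,\d y).
\]
Sum this along a partition. The integrand is at most $p_{t-s}(x-y)$, and it converges to this function as the mesh tends to zero. So $G-m$ is nonincreasing, which proves the first claim. If $u\le K$, It\^o's formula gives $\d(K-G)^2\ge-2(K-G)\d m+\d\langle m\rangle$, and \eqref{en1} follows. For \eqref{en2}, take $t=r+2h$. By scaling, $p_{t-s}(x-y)\ge ch^{-1/\alpha}$ on the rectangle.
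\end{proof}

We now show that near each point the solution is close to a single zero, which is determined slightly earlier.

\begin{proposition}\label{freeze}
Fix $t>0$, $x\in D$ and $\eta>0$. There are $h_*>0$, $\lambda_0$ and a neighbourhood $O$ of $(t,x)$ with the following property. For all $\lambda\ge\lambda_0$ and all $u_0$ with values in $[0,K]$, there is an $\sF_{t-h_*}$-measurable $\zeta\in Z\cap[0,K]$ such that
\[
\E|u_{t'}(x')-\zeta|\le\eta\qquad\text{for all }(t',x')\in O.
\]
\end{proposition}

\begin{proof}
Take $A\ge4$, positive integers $B$ and $n$, and $h_0<t$ with $\PP_x(\tau\le h_0)\le1/2$. Let $\ve$ be one of the numbers $\ve_k:=A^{-k}h_0$, $1\le k\le n$. Let $\pi(a)$ be the point of $Z\cap[0,K]$ nearest to $a$, the smaller one in case of a tie. Write $\mu_h(\d y):=p_D(h,x,y)\d y$ and $\nu:=\E\Lambda$. We estimate
\[
\Theta:=\frac1\ve\int_\ve^{2\ve}\!\!\iint\E|u_{t-h}(y)-\pi(u_{t-h}(y'))|\,\mu_h(\d y)\mu_h(\d y')\,\d h.
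\]
The integrand is at most $\E|u_{t-h}(y)-u_{t-h}(y')|+\E\dist(u_{t-h}(y'),Z)$.

For each $\eta'>0$ we have $\dist(\cdot,Z)\le\eta'+c_{\eta'}\sigma^2$ on $[0,K]$. By \eqref{en1}, the integral of $\E\sigma(u)^2$ over a compact subset of $[0,t)\times\R$ is $O(\lambda^{-2})$. So the second term contributes $o(1)$ as $\lambda\to\infty$, uniformly in $u_0$ and $k\le n$.

For the first term, write $u_{t-h}=P^D_{A\ve-h}u_{t-A\ve}+I_h$, where $I_h$ is the stochastic integral over $[t-A\ve,t-h]$. For $0\le f\le K$ we have $0\le(P_r-P^D_r)f(y)\le K\PP_y(\tau\le r)$. By \eqref{hk} and $\E|X_h|\le ch^{1/\alpha}$, the semigroup part contributes at most
\[
cA^{-1/\alpha}+2K\PP_x(\tau\le h_0).
\]
By $p_r^2\le cr^{-1/\alpha}p_r$ and the Chapman--Kolmogorov equation,
\[
\int\E I_h(y)^2\mu_h(\d y)\le c\int_{t-A\ve}^{t-h}\!\int(t-h-s)^{-1/\alpha}p_{t-s}(x-y)\nu(\d s\,\d y).
\]
Its average over $h\in[\ve,2\ve]$ is at most $cH(\ve)$, where
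\[
H(\ve):=\ve^{-1/\alpha}\int_{t-A\ve}^{t-\ve}\!\int p_{t-s}(x-y)\nu(\d s\,\d y).
\]

Put $\ell:=(A\ve)^{1/\alpha}$. In the part of this integral with $|x-y|\le B\ell$, we have $\ve^{-1/\alpha}\le c_{A,B}\,p_{t-s}(x-y)$. Cut the remaining part into intervals of length $\ell$. By \eqref{hk} and \eqref{en2} it is at most $c\ve^{-1/\alpha}\sum_{j\ge B}A\ve(j\ell)^{-1-\alpha}\ell^2$. Therefore
\[
H(\ve)\le c_{A,B}\int_{t-A\ve}^{t-\ve}\!\int p_{t-s}(x-y)^2\nu(\d s\,\d y)+cA^{1/\alpha}B^{-\alpha}.
\]
The time intervals for $\ve_1,\dots,\ve_n$ do not overlap. By \eqref{en1}, the last integral is at most $K^2/n$ for at least one of them. For that choice,
\[
\Theta\le c\Big[A^{-1/\alpha}+\PP_x(\tau\le h_0)+\big(c_{A,B}/n+A^{1/\alpha}B^{-\alpha}\big)^{1/2}\Big]+o(1).
\]

Since $\mu_h$ has mass at least $1/2$, there are $h\in[\ve_n,h_0]$ and $y'$ such that $\zeta:=\pi(u_{t-h}(y'))$ satisfies $\E P^D_h|u_{t-h}-\zeta|(x)\le2\Theta$. Apply Lemma \ref{L1}(b) conditionally on $\sF_{t-h}$, with $z=\zeta$. For $t'>t-\ve_n$ we get
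\[
\E|u_{t'}(x')-\zeta|\le2\Theta+K\PP_x(\tau\le h_0)+2K\|p_D(h+t'-t,x',\cdot)-p_D(h,x,\cdot)\|_{L^1}.
\]
The last term tends to zero as $(t',x')\to(t,x)$, uniformly in $h\in[\ve_n,h_0]$. Choose $h_0$, $A$, $B$, $n$, $\lambda_0$ and $O$ in this order, and set $h_*:=\ve_n$.
\end{proof}

\begin{proposition}\label{compact}
Let $u^n$ solve \eqref{she} with $\lambda_n\to\infty$ and with initial functions $0\le v_n\le K$ that converge weak-$*$ to $v$. Then a subsequence converges in finite-dimensional distributions to a mean-square continuous, $Z\cap[0,K]$-valued martingale solution with initial function $v$.
\end{proposition}

\begin{proof}
Let $J$ be a bounded interval and $h\le1$. By \eqref{en2}, $\E[\Lambda^n([r,r+h]\times J)\mid\sF_r]\le c_Jh^{1/\alpha}$. Ordering the time variables and conditioning repeatedly gives
\[
\E\Lambda^n([r,r+h]\times J)^k\le k!\,(c_Jh^{1/\alpha})^k\qquad(k\ge1).
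\]
By the Burkholder inequality and Kolmogorov's criterion, the processes $M^n_t(\varphi)$ and $\int_0^t\!\int\varphi\,\d\Lambda^n$ are tight in $C[0,\infty)$ for every $\varphi\in C_c(D)$. Pass to a subsequence along which they converge jointly for all $\varphi$ in a countable dense algebra over the rationals. The moment bounds let us pass to the limit in the martingale identities. The limits $M(\varphi)$ are continuous martingales with brackets $\iint\varphi\varphi'\d\Lambda$, for a random measure $\Lambda$. By isometry they extend to a continuous orthogonal martingale measure. The bounds on $\E\Lambda^n$ are inherited by $\E\Lambda$.

For $h>0$, the integrand $p_D(t-s,x,y)1_{s\le t-h}$ can be approximated in the norm $\sup|\cdot|\varpi^{-1/2}$ by finite sums of functions $1_{(r,r']}(s)\varphi(y)$. Also $\E\int_0^t\!\int\varpi\,\d\Lambda^n$ is bounded. Hence
\[
\E[u^n_t(x)\mid\sF_{t-h}]\Longrightarrow P^D_tv(x)+\int_0^{t-h}\!\!\int_Dp_D(t-s,x,y)M(\d s\,\d y),
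\]
jointly for finitely many points. As a function of $t-h$, the right side is a martingale with values in $[0,K]$. Its limit as $h\to0$ defines a martingale solution $U$; we take a predictable version.

Conditional expectation minimises the mean-square error. So Proposition \ref{freeze} gives, for $h\le h_*$ and large $n$,
\[
\E\big|u^n_t(x)-\E[u^n_t(x)\mid\sF_{t-h}]\big|^2\le\E|u^n_t(x)-\zeta|^2\le K\eta.
\]
Thus $u^n\to U$ in finite-dimensional distributions. The same proposition gives $\E\dist(U_t(x),Z)\le\eta$, and $\E|U_{t'}(x')-U_t(x)|\le2\eta$ on $O$. Since $\eta$ is arbitrary, $U$ is $Z$-valued and mean-square continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $u_0\le z^*$ almost everywhere, so that $u_0\le K$ for some $K\in Z$. By Proposition \ref{compact}, every sequence $\lambda_n\to\infty$ has a subsequence along which $u$ converges to a $Z$-valued martingale solution $U$. By Proposition \ref{compare}, $U\preceq V$ for every $Z$-valued martingale solution $V$ with the same initial function. Any two such minimal solutions dominate each other, so they have the same law by \eqref{rigid}. This proves existence, uniqueness and convergence.

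We turn to the Markov property. In Proposition \ref{compact}, the vector $(u^n_{t_1},\dots,u^n_{t_k})$ also converges in law in $L^1(\varpi)^k$. Indeed, averages over finitely many cells converge in law, because their moments do. The mean-square error made in replacing the field by these averages converges to the corresponding error for $U$, which can be made small. For Lipschitz $f$ on $L^1(\varpi)$, let $\Psi^\lambda_tf(v):=\E f(u_t)$ and $\Psi_tf(v):=\E f(U_t)$ when the initial function is $v$. Lemmas \ref{kernel} and \ref{L1}(a) give, for $t\le T$,
\begin{equation}\label{lip}
|\Psi^\lambda_tf(v)-\Psi^\lambda_tf(v')|\le c\,{\rm Lip}(f)\|v-v'\|,
\end{equation}
with $c$ independent of $\lambda$ and $\sigma$. So $\Psi^\lambda_tf\to\Psi_tf$ uniformly on compact sets of $[0,K]$-valued functions, and the Markov property passes to the limit. Every limit in Proposition \ref{compact} is therefore Markov at positive times with transition semigroup $\Psi$, and $\Psi$ satisfies \eqref{lip}.

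Now suppose that $\|u_0\|_\infty>z^*$. Let $u'$ be the solution started from $u_0\wedge z^*$ with the same noise, so that $u'\le u\wedge z^*$. It suffices to show that $u_t(x)-u'_t(x)\to0$ in probability. We first claim that, for each compact $J\subset D$,
\begin{equation}\label{loss}
\int_0^t\!\!\int_J(u_s(y)-z^*)^+\d y\,\d s\to0\quad\text{in probability}.
\end{equation}
Let $m$ be the martingale of Lemma \ref{energy} for the point $(3t,0)$, and let $T_b$ be the first time that $\langle m\rangle$ reaches $b^2$. Since $m$ is a time-changed Brownian motion that stays above $-\|u_0\|_\infty$, we have $\PP(T_b\le t)\le c/b$. Let $\tilde u$ be the right side of \eqref{mild} with $M$ stopped at $T_b$. For $r,s\le t$,
\[
\int_Jp_r(w-y)^2\d w\le c_{J,t}\,r^{-1/\alpha}p_{3t-s}(y)^2.
\]
For bounded $y$ this follows from \eqref{hk}, and for large $y$ from the tails of the stable or Gaussian density. Hence $\E\int_0^t\!\int_J\tilde u^2\le c_b$. On $\{T_b>t\}$ we have $u=\tilde u$ up to time $t$, and $\int_0^t\!\int_J\sigma(u)^2\le c_b\lambda^{-2}$. Finally, for each $\eta>0$,
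\[
(a-z^*)^+\le\eta+\eta a^2+c_\eta\sigma(a)^2\qquad(a\ge0).
\]
Letting $\lambda\to\infty$, then $\eta\to0$, then $b\to\infty$ proves \eqref{loss}.

For $s<t/2$, conditioning on $\sF_s$ and using Jensen's inequality gives
\begin{align*}
\E[1\wedge(u_t(x)-u'_t(x))]&\le\E\big[1\wedge P^D_{t-s}(u_s-z^*)^+(x)\big]\\
&\quad+P^D_{t-s}\big[(P^D_su_0)\wedge z^*-P^D_s(u_0\wedge z^*)\big](x).
\end{align*}
Average over $s\in(0,s_0)$. The first term tends to zero as $\lambda\to\infty$: use \eqref{loss} on a large set $J$, and $\E u_s\le\|u_0\|_\infty$ outside it. The second term does not depend on $\lambda$ and tends to zero with $s_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the first case $u$ is bounded uniformly in $\lambda$, and Theorem \ref{main} gives the limit. In the second case,
\[
\E U_t(x)=P^D_t(u_0\wedge z^*)(x)<P^D_tu_0(x)=\E u_t(x).
\]
So $u_t(x)$ is not uniformly integrable along any sequence $\lambda_n\to\infty$, and every moment of order $p>1$ diverges. Fatou's lemma gives $\sE_t(\lambda)\to\infty$.
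\end{proof}

\section{Proof of Theorem \ref{interface}}

Here $\alpha=2$ and $D=\R$, and all initial functions take values in $[0,K]$. We write $U^v$ for the limit started from $v$. For bounded random elements of $L^1(\varpi)$, let
\[
\sW(\xi,\xi'):=\sup_{{\rm Lip}(f)\le1}|\E f(\xi)-\E f(\xi')|.
\]
This distance is subadditive over sums of independent terms. Let $\kappa(Z)$ be the sum of the squared lengths of the gaps of $Z$. We treat monotone data first.

\begin{lemma}\label{mono}
For each $h>0$ there is a function $\omega_h$ with $\omega_h(0)=\omega_h(0+)=0$ and the following property. Let $Z'$ be finite with $\{0,K\}\subset Z'\subset Z\cap[0,K]$. Let $v$ be monotone and $Z'$-valued, and let $V^v$ be the interface system of $Z'$ started from $v$. Then
\[
\sW(U^v_t,V^v_t)\le\omega_h\big(\kappa(Z')-\kappa(Z)\big)\qquad(h\le t\le T).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $v$ increases from $a$ to $b$. Apply It\^o's formula to $\int V_t\varphi$ for a test function $\varphi$. The reflection terms add up to $\sum_i(\varphi(X_i)-\varphi(X_{i+1}))\d L_i=0$, so
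\[
\d\int V_t\varphi=\frac12\Big(\int V_t\varphi''\Big)\d t-\sum_im_i\varphi(X_i)\,\d B_i.
\]
In particular $\E V_t=P_tv$ is continuous, so the $X_i(t)$ have no atoms. Using $p_{t-s}(x-\cdot)$ as a test function and letting $s\uparrow t$, we see that $V$ is a martingale solution with $\Lambda^V=\sum m_i^2\,\d s\,\delta_{X_i(s)}$. It is $Z$-valued, so $U\preceq V$ by Theorem \ref{main}.

Next we bound the quadratic variation of $U$ from below. The field $U$ takes values in $Z\cap[a,b]$. For a gap $I\subset[a,b]$ of $Z$, put $\chi_I(x):=1\{U_s(x)\ge\sup I\}$. Since $\E U_s=P_sv$, the function $\chi_I-1_{[0,\infty)}$ is almost surely integrable. So for $r>0$,
\[
\int|U_s(x+r)-U_s(x)|^2\d x\ge\sum_I|I|^2\int|\chi_I(x+r)-\chi_I(x)|\d x\ge r\sum_I|I|^2.
\]
On the other hand,
\[
\int_0^\infty\|p_s(\cdot+r)-p_s\|_{L^2}^2\,\d s=\int_0^\infty(p_s(0)-p_s(r))\,\d s=r,
\]
and $\|\partial_xP_sv\|_{L^2}^2\le cs^{-1/2}$. Thus \eqref{mild} gives
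\[
\E\int_0^t\!\!\int|U_s(x+r)-U_s(x)|^2\d x\,\d s\le cr^2+r\,\E\Lambda^U([0,t]\times\R).
\]
Dividing by $r$ and letting $r\to0$, we get $\E\Lambda^U([0,t]\times\R)\ge t\sum_I|I|^2$.

Put $\Delta(x,y):=\E V_t(x)V_t(y)-\E U_t(x)U_t(y)$. It is nonnegative, because the product of two coordinates is admissible. By \eqref{mild} and the last bound,
\begin{equation}\label{deficit}
\iint\Delta=\E\Lambda^V([0,t]\times\R)-\E\Lambda^U([0,t]\times\R)\le t\big(\kappa(Z')-\kappa(Z)\big).
\end{equation}

Let $\Pi_k$ replace a function by its averages over cells of length $1/k$ in $[-k,k]$, and by zero elsewhere. As $k\to\infty$, $\E\|V_t-\Pi_kV_t\|$ and $\E\|U_t-\Pi_kU_t\|$ tend to zero uniformly in $Z'$, $v$ and $t\ge h$. For $V$ this follows from monotonicity. For $U$ it follows from Proposition \ref{freeze} at the point $(h,0)$, translation invariance and the Markov property.

By Riemann sums, the order $U\preceq V$ passes to cell averages. On the relevant cube, $f\circ\Pi_k$ with ${\rm Lip}(f)\le1$ is within $1/k$ of a smooth compactly supported $g$ with $c_g\le c_k$. Now \eqref{rigid} and \eqref{deficit} give
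\[
\sW(U_t,V_t)\le o_k(1)+c_k\big(\kappa(Z')-\kappa(Z)\big).
\]
Take the infimum over $k$.
\end{proof}

A {\it turning interval} of a step function $v$ is a bounded maximal interval of constancy on which $v$ has a local maximum or minimum. Suppose there are $k-1$ of them, with values $z_1,\dots,z_{k-1}$. Their midpoints cut $\R$ into intervals $J_1,\dots,J_k$. Let $v_j$ be the monotone function that equals $v$ on $J_j$ and has no jumps elsewhere. Then $v=\sum v_j-\sum z_j$.

\begin{lemma}\label{split}
Let $v$ be a $Z$-valued step function whose turning intervals have length at least $\eta$. Then, for independent $U^{v_1},\dots,U^{v_k}$,
\[
\sW\Big(U^v_h,\ \sum_jU^{v_j}_h-\sum_jz_j\Big)\le cke^{-\eta^2/(32h)},
\]
where $c$ does not depend on $Z$.
\end{lemma}

\begin{proof}
Let $u^j$ solve \eqref{she} from $v_j$, with independent noises $W_j$. Let $u$ solve it from $v$, with the noise that equals $W_j$ on $J_j$. Fix $x$ and put $J:=(x-\eta/4,x+\eta/4)$.

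If $J\subset J_j$, then $u$ and $u^j$ have the same noise and initial function on $J$, and every other $v_l$ is constant on $J$. If $J$ contains a midpoint, then $v$ and all the $v_l$ are constant on $J$. A constant in $Z$ solves \eqref{she} for any noise. In both cases Lemma \ref{L1}(c) gives
\[
\E\Big|u_h(x)-\sum_ju^j_h(x)+\sum_jz_j\Big|\le2(k+1)Ke^{-\eta^2/(32h)}.
\]
Integrate against $\varpi$ and let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interface}(a)]
Both processes are Markov, so it suffices to prove that $\E f(V^v_T)=\Psi_Tf(v)$ for Lipschitz $f$ and $Z$-valued step functions $v$. We use induction on the number $N$ of particles. The case $N=0$ is trivial.

Let $w$ have at most $N$ particles, and turning intervals of length at least $\eta$. Until the first cancellation, the monotone parts of $V^w$ evolve as independent interface systems. By convexity of the cone, reflection never increases $\sum m_i|X_i-x_i|^2$. It\^o's formula therefore gives $\E\sup_{s\le h}|X_i(s)-x_i|^4\le ch^2$, and a cancellation occurs by time $h$ with probability at most $c_\eta h^2$. Lemma \ref{mono} with $Z'=Z\cap[0,K]$ and Lemma \ref{split} now give $\sW(U^w_h,V^w_h)\le c_\eta h^2$. By \eqref{lip},
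\begin{equation}\label{step}
|\E\Psi_tf(V^w_h)-\Psi_{t+h}f(w)|\le c_\eta h^2\qquad(t\le T).
\end{equation}

Let $S_\eta$ be the first time at which $V^v$ has a turning interval of length at most $\eta$. Sum \eqref{step} along the grid of mesh $h=T/n$, up to the first grid point at or after $S_\eta\wedge T$. The total error is at most $c_\eta Th$. The path of $V^v$ is continuous in $L^1(\varpi)$. Moreover $\Psi_tf(w)$ is jointly continuous in $t\ge0$ and in the $Z$-valued step function $w$; at $t=0$ this follows from Lemma \ref{L1}(c). Letting $n\to\infty$ and then $\eta\to0$, we obtain
\[
\Psi_Tf(v)=\E\Psi_{T-S\wedge T}f(V^v_{S\wedge T}),
\]
where $S$ is the time of the first cancellation. At time $S$ there are fewer than $N$ particles. By the induction hypothesis and the strong Markov property of $V$, the right side equals $\E f(V^v_T)$.
\end{proof}

For general $Z$ we need a bound on short turning intervals that does not depend on the number of zeros. Let $w$ be a step function with values in a finite set $Z'$. For a gap $I$ of $Z'$, the jumps across $I$ cut $\R$ into intervals, on which $w$ lies alternately above and below $I$. We call them the {\it islands} of $I$. Put
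\[
\Gamma_\eta(w):=\sum_I|I|\sum_{\text{islands $J$ of $I$}}|J|\,1_{|J|<\eta}.
\]

\begin{lemma}\label{caps}
For the interface system of any finite set,
\[
\int_0^\infty\E\Gamma_\eta(V^v_t)\,\d t\le2\eta^3\,{\rm TV}(v),
\]
where ${\rm TV}$ denotes total variation.
\end{lemma}

\begin{proof}
Define $\phi$ by $\phi(0)=0$, $\phi'(\infty)=0$ and $\phi''(r)=-r(2-r/\eta)^+$. It is concave and nondecreasing, and $\phi\le2\eta^3$. Let $\Phi(w):=\sum_I|I|\sum_J\phi(|J|)$, where $J$ runs over the bounded islands of $I$. Then $0\le\Phi(v)\le2\eta^3{\rm TV}(v)$.

When two jumps of the same sign touch, the two islands to their right are nested, and so are the two to their left. By \eqref{particles}, in each pair the push $\d L$ increases $|I||J|$ by $\d L$ for the outer island and decreases it by $\d L$ for the inner one. Since $\phi'$ is nonincreasing and $\phi'(\infty)=0$, this does not increase $\Phi$. A cancellation merges two islands, which does not increase $\Phi$ because $\phi$ is subadditive and nonnegative.

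The length of a bounded island has quadratic variation $2\,\d t$. The It\^o correction in $\d\Phi(V_t)$ is therefore $\sum_I|I|\sum_J\phi''(|J|)\,\d t\le-\Gamma_\eta(V_t)\,\d t$. Take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interface}(b)]
Let $\Psi^n$ be the semigroup of $Z_n$. By \eqref{lip} and the Markov property, it suffices to show that $\Psi^n_Tf(v)\to\Psi_Tf(v)$ for all $v$, $T$ and Lipschitz $f$. The number $\kappa(Z_n)$ is the area of the set of pairs in $[0,K]^2$ that are not separated by $Z_n$. Hence $\ve_n:=\kappa(Z_n)-\kappa(Z)\to0$.

First let $v$ be a step function with values in $\bigcup Z_n$, and let $V$ be the interface system of $Z_n$ for $n$ large. The number of turning intervals of $V^v_t$ never increases. Consider any state $w$ of this process. Lower $w$ so as to delete all islands shorter than $\eta$ that lie above their gap. Then raise it so as to delete the remaining ones that lie below their gap. The result is within $\Gamma_\eta(w)$ of $w$ in $L^1$. It has no more turning intervals than $w$, and they all have length at least $\eta$.

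By part (a), both \eqref{lip} and Lemma \ref{split} apply to $V$ as well as to $U$. With Lemma \ref{mono} we get, for $h\le t\le3h$,
\begin{equation}\label{step2}
\sW(U^w_t,V^w_t)\le c\big[\Gamma_\eta(w)+e^{-\eta^2/(96h)}+\omega_h(\ve_n)\big],
\end{equation}
where $c$ depends on $v$ but not on $n$.

Let $h:=T/(2m+1)$, $t_0:=0$ and $t_{m+1}:=T$. By Lemma \ref{caps} we can choose $t_j\in[(2j-1)h,2jh]$, $1\le j\le m$, with $\sum_j\E\Gamma_\eta(V^v_{t_j})\le c\eta^3/h$. Also $\Gamma_\eta(v)=0$ for small $\eta$. Apply \eqref{step2} to each increment of $\E\Psi_{T-t_j}f(V^v_{t_j})$ and sum. This gives
\[
|\Psi^n_Tf(v)-\Psi_Tf(v)|\le\frac ch\big[\eta^3+e^{-\eta^2/(96h)}+\omega_h(\ve_n)\big].
\]
Take $\eta=h^{2/5}$, and let $n\to\infty$ and then $h\to0$. By density and \eqref{lip}, the convergence extends to every $Z$-valued $v$.

For general $v$, density lets us assume that $v$ is a step function and that each of its values $\theta$ lies in $\bigcup Z_n$ or in a gap of $Z$. For large $n$, these finitely many gaps are also gaps of $Z_n$. Choose a coefficient $\sigma_n$ with zero set $Z_n$ that equals $\sigma$ on them. The solution started from the constant $\theta$ is then the same for $\sigma$ and $\sigma_n$. Comparing with these solutions by Lemma \ref{L1}(c) gives $\sW(U_h,U^n_h)\le c\sqrt h$. Hence
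\[
\Psi^n_Tf(v)=\E\Psi^n_{T-h}f(U_h)+O(\sqrt h),
\]
uniformly in $n$. Since $U_h$ is $Z$-valued, the expectation tends to $\E\Psi_{T-h}f(U_h)=\Psi_Tf(v)$. Let $h\to0$.
\end{proof}

\section{Some extensions.}

Let $D=\R$ and $1<\alpha\le2$. If $u$ solves \eqref{she} with $\lambda=1$, then $u_{Tt}(T^{1/\alpha}x)$ solves it with noise level $\lambda$, where $T=\lambda^{2\alpha/(\alpha-1)}$. The exponent here is the excitation index of \cite{FTL}. Our results therefore also describe the equation at a fixed noise level on large scales. For example, let $\alpha=2$, and let $u_0$ have a single jump, at the origin, between two zeros of $\sigma$. If $Z$ is discrete, the diffusive scaling limit of $u$ is the interface system.

For stationary initial data, only two zeros survive.

\begin{theorem}\label{long}
Let $\lambda=1$. Let $u_0$ be a measurable, stationary and ergodic random field, independent of $W$, with $0\le u_0\le K\in Z$. Put
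\[
\theta:=\E u_0(0),\qquad a:=\max(Z\cap[0,\theta]),\qquad b:=\min(Z\cap[\theta,K]).
\]
As $T\to\infty$, the field $u_{Tt}(T^{1/\alpha}x)$ converges in finite-dimensional distributions to the limit $U$ started from the constant $\theta$. If $\theta\in Z$, then $U\equiv\theta$. Otherwise $U$ takes the values $a$ and $b$, and
\[
\PP\big(U_t(x_1)=\dots=U_t(x_n)=b\big)=\E\Big(\frac{\theta-a}{b-a}\Big)^{|\Xi_t|}.
\]
Here $\Xi_t$ is the set of positions of copies of $X$ that start from $x_1,\dots,x_n$, move independently and merge when they meet.
\end{theorem}

Thus $U$ is the two-type continuum stepping-stone model of \cite{Evans,DEFKZ}. We need two lemmas. The first is the classical duality argument.

\begin{lemma}\label{dual}
Let $(a,b)$ be a gap of $Z$. In Proposition \ref{compact}, suppose that $a\le v_n\le b$. Then the whole sequence $u^n$ converges to the limit $U$ started from $v$, and
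\begin{equation}\label{duality}
\E\prod_i\frac{U_t(x_i)-a}{b-a}=\E\prod_{y\in\Xi_t}\frac{v(y)-a}{b-a}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $(a,b)=(0,1)$. Let $V$ be a subsequential limit. It is $\{0,1\}$-valued, and $G(t,x):=\E\prod_iV_t(x_i)$ is continuous for $t>0$. Convolve $V_t$ with a smooth probability density supported in $(-\ve,\ve)$, and let $G^\ve$ be the corresponding moment. When all $|x_i-x_j|>2\ve$, the factors have orthogonal martingale parts, so $\partial_tG^\ve=\sum_i\sL_{x_i}G^\ve$ there.

Let $\mathbf X$ be a vector of independent copies of $X$, started from distinct points $x$. Let $S_\ve$ be the first time that two of them are within $2\ve$. Dynkin's formula gives
\[
G^\ve(t,x)=\E G^\ve(t-t\wedge S_\ve,\mathbf X_{t\wedge S_\ve}).
\]
By quasi-left-continuity, $S_\ve$ increases to the first meeting time $S$, and $\mathbf X_{S_\ve}\to\mathbf X_S$. Since $\PP(S=t)=0$, we get
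\[
G(t,x)=\E[G(t-S,\mathbf X_S);S<t]+\E\Big[\prod_iv(\mathbf X^i_t);S>t\Big].
\]
As $V^2=V$, induction on the number of points gives \eqref{duality} for $V$. This determines the law of $V_t$, and the argument applies equally to $U$. Both processes have transition semigroup $\Psi$, so they have the same law.
\end{proof}

The second lemma shows that mass above a zero and mass below it cancel each other.

\begin{lemma}\label{cancel}
For nonrandom $0\le u_0\le K\in Z$ and $z\in Z\cap[0,K]$,
\[
P_t(u_0-z)^+(x)\cdot P_t(u_0-z)^-(x)\le K\big[P_t(u_0-z)^+(x)-\E(u_t(x)-z)^+\big].
\]
\end{lemma}

\begin{proof}
Approximate $u-z$ by \eqref{auto} with $\rho=\lambda\sigma(z+\cdot)$. As in Lemma \ref{L1}, $|Y_i|\le K$ and there is no local time at zero. So
\[
\d Y^\pm_i=(QY^\pm)_i\,\d t-k_i\,\d t+\d N_i^\pm,\qquad k_i:=(QY^+)_i-1_{Y_i>0}(QY)_i\ge0.
\]
Here $N_i^\pm$ are martingales, and every $N^+_i$ is orthogonal to every $N^-_j$. Put $G^\pm_s:=(e^{(t-s)Q}Y^\pm(s))_i$. Then $G^+_tG^-_t=0$ and $G^++G^-\le K$. It\^o's formula gives
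\[
G^+_0G^-_0=\E\int_0^t(G^+_s+G^-_s)(e^{(t-s)Q}k(s))_i\,\d s\le K(G^+_0-\E G^+_t).
\]
Let $\delta\to0$ as in Lemma \ref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
White noise is mixing under spatial shifts, so the pair $(u_0,W)$ is ergodic. Hence each $u_s$ is stationary and ergodic. For $z\in Z\cap[0,K]$, put $e^\pm(s):=\E(u_s(0)-z)^\pm$. Then $e^+-e^-=\theta-z$, and $e^+$ is nonincreasing by Lemma \ref{L1}(b).

Apply Lemma \ref{cancel} from time $s$, take expectations and let $t\to\infty$. The mean ergodic theorem gives
\[
e^+(s)e^-(s)\le K\big(e^+(s)-e^+(\infty)\big).
\]
So $e^+(\infty)e^-(\infty)=0$. Taking $z=a$ and $z=b$, we find that
\[
\ve_s:=\E\dist(u_s(0),[a,b])\to0\qquad\text{as }s\to\infty.
\]
This proves the theorem when $a=b$.

If $a<b$, let $u'$ be the solution started at time $s$ from $(u_s\vee a)\wedge b$. By Lemma \ref{L1}(a), $\E|u-u'|\le\ve_s$ at every later point. By Birkhoff's theorem, $u'_s(T^{1/\alpha}\,\cdot)$ converges weak-$*$, almost surely, to a constant $\theta_s$ with $|\theta_s-\theta|\le\ve_s$.

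Apply Lemma \ref{dual} conditionally on $\sF_s$. It shows that $u'_{s+Tt}(T^{1/\alpha}x)$ converges to the limit started from $\theta_s$. By Proposition \ref{freeze}, the time shift $s/T$ has no effect on this limit. Finally let $s\to\infty$, using Lemma \ref{L1}(a) once more. The stated formula is \eqref{duality}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHO} J. Blath, M. Hammer and M. Ortgiese. The scaling limit of the interface of the continuous-space symbiotic branching model. {\em Ann. Probab.} 44, 2016.
\bibitem{BL} M. Bramson and J. L. Lebowitz. Asymptotic behavior of densities for two-particle annihilating random walks. {\em J. Stat. Phys.} 62, 1991.
\bibitem{CFG} J. T. Cox, K. Fleischmann and A. Greven. Comparison of interacting diffusions and an application to their ergodic theory. {\em Probab. Theory Related Fields} 105, 1996.
\bibitem{CG} J. T. Cox and A. Greven. Ergodic theorems for infinite systems of locally interacting diffusions. {\em Ann. Probab.} 22, 1994.
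\bibitem{DEFKZ} P. Donnelly, S. N. Evans, K. Fleischmann, T. G. Kurtz and X. Zhou. Continuum-sites stepping-stone models, coalescing exchangeable partitions and random trees. {\em Ann. Probab.} 28, 2000.
\bibitem{Evans} S. N. Evans. Coalescing Markov labelled partitions and a continuous sites genetics model with infinitely many types. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 33, 1997.
\bibitem{FJ} M. Foondun and M. Joseph. Remarks on non-linear noise excitability of some stochastic heat equations. {\em Stochastic Process. Appl.} 124, 2014.
\bibitem{FTL} M. Foondun, K. Tian and W. Liu. On some properties of a class of fractional stochastic heat equations. arXiv preprint, April 2014.
\bibitem{Gyongy} I. Gy\"ongy. Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise I. {\em Potential Anal.} 9, 1998.
\bibitem{HOV} M. Hammer, M. Ortgiese and F. V\"ollering. A new look at duality for the symbiotic branching model. {\em Ann. Probab.} 46, 2018.
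\bibitem{Henry} D. Henry. {\em Geometric theory of semilinear parabolic equations}. Lecture Notes in Math. 840, Springer, 1981.
\bibitem{JKM} M. Joseph, D. Khoshnevisan and C. Mueller. Strong invariance and noise-comparison principles for some parabolic stochastic PDEs. {\em Ann. Probab.} 45, 2017.
\bibitem{KPS} I. Karatzas, S. Pal and M. Shkolnikov. Systems of Brownian particles with asymmetric collisions. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 2016.
\bibitem{KK1} D. Khoshnevisan and K. Kim. Nonlinear noise excitation of intermittent stochastic PDEs and the topology of LCA groups. {\em Ann. Probab.} 43, 2015.
\bibitem{KK2} D. Khoshnevisan and K. Kim. Non-linear noise excitation and intermittency under high disorder. {\em Proc. Amer. Math. Soc.} 143, 2015.
\bibitem{KKMS} D. Khoshnevisan, K. Kim, C. Mueller and S.-Y. Shiu. Dissipation in parabolic SPDEs. {\em J. Stat. Phys.} 179, 2020.
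\bibitem{KM} A. Klenke and L. Mytnik. Infinite rate mutually catalytic branching. {\em Ann. Probab.} 38, 2010.
\bibitem{MS} A. M\"uller and D. Stoyan. {\em Comparison methods for stochastic models and risks}. Wiley, 2002.
\bibitem{SS} T. Sasamoto and H. Spohn. Point-interacting Brownian motions in the KPZ universality class. {\em Electron. J. Probab.} 20, 2015.
\bibitem{Tanaka} H. Tanaka. Stochastic differential equations with reflecting boundary condition in convex regions. {\em Hiroshima Math. J.} 9, 1979.
\bibitem{Tribe} R. Tribe. Large time behavior of interface solutions to the heat equation with Fisher--Wright white noise. {\em Probab. Theory Related Fields} 102, 1995.
\bibitem{Walsh} J. B. Walsh. An introduction to stochastic partial differential equations. In {\em \'Ecole d'\'et\'e de Probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986.
\end{thebibliography}
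\end{document}
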